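\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{An improved pinching estimate for solutions of the linearized Ricci flow system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The singularity models of the Ricci flow on closed $3$-manifolds have been classified, and so have those arising from metrics of positive isotropic curvature (PIC) in higher dimensions. It is natural to ask next how a singularity responds to a perturbation of the initial metric. To first order, and in DeTurck's gauge, this is a question about the linearized Ricci flow system
\begin{align}
\frac{\partial}{\partial t}g_{ij}&=-2R_{ij},\label{RF}\\
\frac{\partial}{\partial t}h_{ij}&=(\Delta_Lh)_{ij}\doteqdot\Delta h_{ij}+2R_{kijl}h_{kl}-R_{ik}h_{kj}-R_{jk}h_{ki},\label{L}
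\end{align}
where $h$ is a symmetric $2$-tensor. The Ricci tensor always solves (\ref{L}); it is the variation produced by translating the flow in time. We show that at high curvature every solution is a multiple of this one, up to an error little larger than the square root of the curvature.

The basic estimate for (\ref{L}) is due to Anderson and Chow \cite{AC}. On a closed $3$-manifold and a finite time interval, if $R+\rho>0$ at $t=0$ for a constant $\rho\geq0$, then
\begin{equation}
|h|\leq C(R+\rho).\label{AC}
\end{equation}
Their proof rests on a Bochner-type inequality, which for $\rho=0$ reads
\begin{equation}
\Big(\frac{\partial}{\partial t}-\Delta\Big)\frac{|h|^2}{R^2}\leq\frac2R\nabla R\cdot\nabla\frac{|h|^2}{R^2}.\label{bochner}
\end{equation}
This inequality does not hold for general flows of dimension $n\geq4$. Wu and Chen \cite{WC} proved it when the Weyl tensor vanishes. For positive sectional curvature, Brendle \cite{B2} used $Rc$ as a barrier instead, and a weighted substitute is given by Brendle and Naff \cite[Appendix B]{BN}.

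Bamler and Kleiner \cite[Theorem 9.8]{BK1} deduced from (\ref{bochner}) that an ancient solution of (\ref{L}) on a $3$-dimensional $\kappa$-solution vanishes if $|h|\leq CR^\gamma$ for some $\gamma>1$. From this they obtained the semi-local maximum principle behind their uniqueness theorem for the flow through singularities. Haslhofer \cite{Ha} extended both results to the higher dimensional $\kappa$-solutions which arise under PIC. These principles control $|h|$ by powers of $R$ greater than $1$.

Because of the solution $h=Rc$, the power of $R$ in (\ref{AC}) cannot be lowered. Recall, however, that for $3$-manifolds of positive Ricci curvature Hamilton \cite{H1} improved the bound $|Rc|\leq CR$ to $|Rc-\frac13Rg|\leq CR^{1-\delta}$ by subtracting a multiple of the metric. We prove a linearized analogue, in which one subtracts a multiple of the Ricci tensor. It needs no curvature assumption in dimension $3$, and any $\delta<\frac12$ is allowed. Write $H=g^{ij}h_{ij}$.\medskip

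\noindent\textbf{Main Theorem}. \emph{Let $(M^n,g(t))$, $t\in[0,T)$, $T<\infty$, be a Ricci flow on a closed manifold, and choose $\rho\geq0$ with $R+\rho>0$ at $t=0$. Assume that either}
\begin{enumerate}
\item[(i)] \emph{$n=3$, or}
\item[(ii)] \emph{$n\geq4$, $g(0)$ has positive isotropic curvature, and $M$ contains no nontrivial incompressible $(n-1)$-dimensional space form.}
\end{enumerate}
\emph{For every $\varepsilon>0$ there is a constant $C$, depending only on $g(0)$, $T$, $\rho$ and $\varepsilon$, such that every solution $h$ of (\ref{L}) with $|h|\leq1$ at $t=0$ satisfies}
\begin{equation}
|h|\leq C(R+\rho)\quad\text{\emph{on} }M\times[0,T),\label{main1}
\end{equation}
\emph{and, at all points where $R\geq1$ and $t\geq T/2$,}
\begin{equation}
\Big|h-\frac HR\,Rc\Big|+R^{1/2}\Big|\nabla\frac HR\Big|\leq CR^{\frac12+\varepsilon}.\label{main2}
\end{equation}

For $n=3$, (\ref{main1}) is the theorem of Anderson and Chow. To our knowledge (\ref{main2}) is new in every dimension, and (\ref{main1}) is new in case (ii). The proof uses (i) and (ii) only through properties (A) and (B) of \S\ref{setup}, so the theorem holds for any closed flow with those properties. For $5\leq n\leq11$, property (B) relies on the recent preprint \cite{BT}. Unlike the constant in \cite{AC}, ours comes from a compactness argument and is not explicit.

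The exponent in (\ref{main2}) cannot be taken below $\frac12$. On the shrinking product $S^{n-1}\times S^1$, with $\theta$ the arclength coordinate on the unit circle, $h=e^{-t}\sin\theta\,Rc$ solves (\ref{L}), and the left side of (\ref{main2}) is at least $e^{-T}R^{1/2}$ along $\theta=0$. We do not know whether $\varepsilon=0$ is allowed.

The theorem identifies all blow-up limits of the linearized system.

\begin{corollary}\label{corblow}
In the setting of the Main Theorem, suppose $Q_i=R(x_i,t_i)\to\infty$. Then a subsequence of the pairs $\big(Q_i\,g(t_i+t/Q_i),\,h(t_i+t/Q_i)\big)$, based at $x_i$, converges smoothly to $(g_\infty,c\,Rc(g_\infty))$, where $g_\infty$ is a $\kappa$-solution and $c$ is a constant.
\end{corollary}

The main step in the proof also extends the vanishing theorem of \cite{BK1,Ha} from $\gamma>1$ to $\gamma>\frac12$.

\begin{theorem}\label{liouville}
Let $h$ solve (\ref{L}) for $t\in(-\infty,0]$ on a $\kappa$-solution of dimension $n\geq3$. If $|h|\leq CR^\gamma$ for some $\gamma>\frac12$, then $h$ is a constant multiple of $Rc$.
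\end{theorem}

The closest earlier result of this kind is Brendle's theorem that decaying solutions of the \emph{stationary} equation on an asymptotically cylindrical steady soliton are multiples of $Rc$; see \cite[\S6]{B1} and \cite{B2}. Our method owes much to that work and to \cite{BK1}. The passage from a Liouville theorem to a semi-local estimate, and the weight used at the end of \S\ref{proof}, come from \cite[\S9]{BK1}. A related scheme for the non-rotationally symmetric part of $h$ appears in \cite{BK2}, and the iteration of an improvement along a neck appears in \cite{B1,B4}. What we add is to run these arguments with a pointwise seminorm which annihilates $Rc$, and to prove the Liouville theorem for that seminorm. This is what allows powers of $R$ below $1$.

In \S\ref{setup} we recall the facts we need about singularities and introduce the seminorm. In \S\ref{proof} we derive the Main Theorem from a rigidity property of $\kappa$-solutions (Proposition \ref{rigid}). That property is established in \S\ref{ancient}.

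\section{The linearized system modulo the Ricci tensor}\label{setup}

All manifolds are connected and all solutions are smooth. A \emph{$\kappa$-solution} is a complete, nonflat Ricci flow on $N^n\times(-\infty,0]$ which has bounded curvature and is $\kappa$-noncollapsed at all scales. It is required to have nonnegative sectional curvature if $n=3$, and to be uniformly PIC and weakly PIC2 if $n\geq4$, as in \cite[Definition 1.1]{BN}. Its scalar curvature is positive. Moreover $\inf R=0$, since the maximum principle gives $\inf R(\cdot,t)\leq n/(2|t|)$. The universal cover of a $\kappa$-solution is again one.

Given points $z_i=(x_i,t_i)$ of a Ricci flow with $Q_i=R(z_i)>0$, put $g_i(t)=Q_i\,g(t_i+t/Q_i)$ for $t\leq0$. If $(g_i,x_i)$ converges smoothly in the pointed sense to $(N,g_\infty,x_\infty)$, we call the latter the \emph{blow-up limit} of $z_i$. We use the maps realizing the convergence to identify each compact subset of $N\times(-\infty,0]$, for large $i$, with a subset of the original space-time.

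The flows in the Main Theorem have the following properties.
\begin{enumerate}
\item[(A)] There is a constant $C$ with $|Rm|\leq C(R+\rho)$ on $M\times[0,T)$.
\item[(B)] Every sequence $z_i$ with $R(z_i)\to\infty$ has a subsequence whose blow-up limit is a $\kappa$-solution.
\end{enumerate}
For $n=3$ these follow from the Hamilton--Ivey estimate \cite[Theorem 24.4]{H2} and from Perelman's Theorems 11.7 and 12.1 in \cite{P}. For $n=4$ see \cite{H3} and \cite[\S\S3--4]{CZ}, and for $n\geq12$ see \cite[\S\S6--7]{B3}. The restriction $n\geq12$ in \cite{B3} comes from the curvature pinching estimate, which Brendle and Tsiamis \cite{BT} have extended to all $n\geq5$.

We use two classification results.
\begin{enumerate}
\item[(K1)] A noncompact $\kappa$-solution is the shrinking cylinder $S^{n-1}\times\mathbb R$, a quotient of it, or the Bryant soliton (\cite{B4} for $n=3$, \cite{BN} for $n\geq4$).
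\item[(K2)] On a compact, simply connected $\kappa$-solution other than the shrinking round sphere, every sequence $(x_i,t_i)$ with $t_i\to-\infty$ has a subsequence whose blow-up limit is the cylinder or the Bryant soliton (\cite[\S2]{BDS} for $n=3$, \cite[\S2]{BDNS} for $n\geq4$).
\end{enumerate}

Write $\square=\frac{\partial}{\partial t}-\Delta$ and $Rm(h,h)=R_{kijl}h_{kl}h_{ij}$. A solution of (\ref{L}) satisfies
\begin{equation}
\square|h|^2=-2|\nabla h|^2+4Rm(h,h),\qquad\square H=2\langle Rc,h\rangle.\label{basic}
\end{equation}
Where $R>0$, define
\[
\phi=\frac HR,\qquad k=h-\phi\,Rc,\qquad\omega=\frac{|k|}{R}+\frac{|\nabla\phi|}{R^{1/2}}.
\]
We write $\phi(h)$ and $\omega(h)$ when the solution needs to be named. Adding $c\,Rc$ to $h$ adds $c$ to $\phi$ and does not change $k$ or $\omega$. Both $\phi$ and $\omega$ are unchanged when the flow is parabolically rescaled and $h$ is kept the same as a covariant tensor. From (\ref{basic}) and $\square R=2|Rc|^2$ we get
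\begin{equation}
\square\phi=\frac2R\nabla R\cdot\nabla\phi+\frac2R\langle Rc,k\rangle.\label{phi}
\end{equation}
In particular, if $\omega\equiv0$ then $\phi$ is constant in space and time, and $h$ is a constant multiple of $Rc$. The next lemma shows that a bound on $\omega$ gives compactness modulo such multiples.

\begin{lemma}\label{compact}
Suppose the blow-up limit of $z_i$ is a $\kappa$-solution $(N,g_\infty,x_\infty)$. Let $h_i$ be solutions of (\ref{L}) with $\limsup_i\sup_K\omega(h_i)<\infty$ for each compact $K\subset N\times(-\infty,0]$, and let $c_i=\phi(h_i)(z_i)$. Then a subsequence of $h_i-c_iRc$ converges smoothly on compact sets to a solution $h_\infty$ of (\ref{L}) for $g_\infty$. If $\omega(h_i)\to0$ on compact sets, then $h_\infty=0$.
\end{lemma}

\noindent\textbf{Proof}. We work with the rescaled metrics $g_i$. Fix $a>0$ and a compact, connected, smooth domain $D\subset N$ with $x_\infty$ in its interior. On $D\times[-a,0]$ the scalar curvatures $R_i$ are uniformly bounded above and away from zero, so $|k_i|$ and $|\nabla\phi_i|$ are uniformly bounded for large $i$.

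Let $\mu$ be a smooth probability measure supported in the interior of $D$, and write $d\mu=\eta_i\,dV_{g_i(t)}$. The functions $\eta_i$ are uniformly bounded in $C^1$. By (\ref{phi}),
\[
\frac{d}{dt}\int\phi_i\,d\mu=\int\Big(-\nabla\eta_i\cdot\nabla\phi_i+\frac{2\eta_i}{R_i}\big(\nabla R_i\cdot\nabla\phi_i+\langle Rc_i,k_i\rangle\big)\Big)dV_{g_i(t)},
\]
and the right side is uniformly bounded. Together with the gradient bound, this bounds the oscillation of $\phi_i$ on $D\times[-a,0]$. Hence the solutions
\[
h_i-c_iRc_i=k_i+(\phi_i-c_i)Rc_i
\]
are uniformly bounded there. Interior parabolic estimates, which hold up to the final time, and a diagonal argument give the limit $h_\infty$. If $\omega(h_i)\to0$, then $h_\infty$ is a constant multiple of $Rc$, and the constant is $\phi(h_\infty)(x_\infty,0)=0$. \textbf{q.e.d.}\medskip

For the rest of the paper fix $\delta\in(0,\frac12)$ and put
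\[
W=W(h)\doteqdot R^\delta\omega(h).
\]
Call a $\kappa$-solution \emph{rigid} if every solution of (\ref{L}) on it with $\sup W<\infty$ is a constant multiple of $Rc$. Rigidity is invariant under scaling. It passes to quotients, because solutions can be lifted.

\begin{lemma}\label{semilocal}
Suppose the blow-up limit of $z_i$ is a rigid $\kappa$-solution $N$, and let $h_i$ be solutions of (\ref{L}) with $W(h_i)(z_i)>0$. Then there is no constant $\Lambda$ such that, for every compact $K\subset N\times(-\infty,0]$,
\[
\sup_KW(h_i)\leq\Lambda\,W(h_i)(z_i)\quad\text{for all large }i.
\]
\end{lemma}

\noindent\textbf{Proof}. Suppose there is. Multiply $h_i$ by a constant so that $\omega(h_i)(z_i)=1$. The inequality then says that $\omega(h_i)\leq\Lambda R_i^{-\delta}$ on $K$, where $R_i=R/R(z_i)$ is the rescaled scalar curvature. Lemma \ref{compact} gives a solution $h_\infty$ on $N$ with $W(h_\infty)\leq\Lambda$ everywhere and $\omega(h_\infty)(x_\infty,0)=1$. This contradicts rigidity. \textbf{q.e.d.}

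\section{Proof of the improved pinching estimate}\label{proof}

The Main Theorem rests on the following statement, whose proof occupies \S\ref{ancient}.

\begin{proposition}\label{rigid}
Every $\kappa$-solution is rigid.
\end{proposition}

Let $(M,g(t))$ satisfy (A) and (B). We may assume $\varepsilon<\frac12$, and we take $\delta=\frac12-\varepsilon$. Constants in this section depend only on the flow, $\rho$ and $\delta$, unless a further dependence is indicated. Put $\sigma=R+\rho$, so that $\sigma\geq\sigma_0\doteqdot R_{\min}(0)+\rho>0$. We begin with the region of bounded curvature.

\begin{lemma}\label{low}
For each $r\geq1$ there are constants $r'\geq r$ and $C(r)$ such that, at any point $z=(x,t)$ with $R(z)\leq r$, we have $|Rm|+|\nabla R|\leq C(r)$. If also $t\geq T/2$, then every solution $h$ satisfies
\[
|\nabla h|(z)\leq C(r)\sup\{|h|(y,s):s\leq t,\ R(y,s)\leq r'\}.
\]
\end{lemma}

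\noindent\textbf{Proof}. The set $M\times[0,T/2]$ is compact, so we may assume $t\geq T/2$. By (B) there are constants $r_*$ and $C$ such that
\begin{equation}
|\nabla R|\leq CR^{3/2},\qquad\Big|\frac{\partial R}{\partial t}\Big|\leq CR^2\label{grad}
\end{equation}
wherever $R\geq r_*$. Integrate these inequalities, first along geodesics at time $t$ and then backward in time. This gives $\theta=\theta(r)\in(0,\sqrt{T/2})$ such that $R\leq r'\doteqdot4\max\{r,r_*\}$ on $B_{g(t)}(x,\theta)\times[t-\theta^2,t]$. By (A) the full curvature is bounded on this set. Shi's estimates bound its derivatives on a smaller parabolic neighborhood. The bound for $\nabla h$ is then the interior estimate for (\ref{L}), applied after pulling back by the exponential map at $z$. \textbf{q.e.d.}\medskip

For $\tau\in[T/2,T)$ and a solution $h$, define
\[
\Omega(\tau)=\{(x,t):T/2\leq t\leq\tau,\ R(x,t)\geq1\},\qquad w(\tau)=\max_{\Omega(\tau)}W.
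\]
The set $\Omega(\tau)$ is compact. A supremum over the empty set is taken to be $0$.

\begin{lemma}\label{high}
There are constants $r_0\geq4$ and $A$ such that the following hold for every solution $h$ and every point $z=(x,t)$ with $R(z)\geq r_0$.
\begin{enumerate}
\item[(a)] We have $t>T/2$ and $W(z)\leq\frac12w(t)$.
\item[(b)] There is a point $z'\in\Omega(t)$ with $R(z')\leq\frac12R(z)$ and
\[
|\phi(z)-\phi(z')|\leq A\,R(z)^{-\delta}w(t).
\]
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof}. Otherwise there are solutions $h_i$ and points $z_i=(x_i,t_i)$ with $R(z_i)\to\infty$ at which either (a) fails for all $i$, or (b) fails with $A=i$ for all $i$. Necessarily $t_i\to T$. By (B) we may assume that the blow-up limit of $z_i$ is a $\kappa$-solution $N$. Since $R>0$ on $N$, each compact subset of $N\times(-\infty,0]$ lies in $\Omega(t_i)$ for large $i$. On such a subset we therefore have $W(h_i)\leq w_i(t_i)$, where $w_i$ is the function $w$ for $h_i$.

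If (a) fails, then $w_i(t_i)<2W(h_i)(z_i)$ for large $i$. This contradicts Lemma \ref{semilocal} and Proposition \ref{rigid}.

Suppose (b) fails. The scalar curvature of $N$ is $1$ at the base point and has infimum $0$, so it equals $\frac13$ at some point of $N\times(-\infty,0]$. For large $i$ the corresponding points $z_i'$ lie in $\Omega(t_i)$ and satisfy $R(z_i')\leq\frac12R(z_i)$. Hence
\[
|\phi(h_i)(z_i)-\phi(h_i)(z_i')|>i\,R(z_i)^{-\delta}w_i(t_i).
\]
Normalize $h_i$ so that the left side equals $1$. Then $\omega(h_i)\leq i^{-1}(R/R(z_i))^{-\delta}$ on $\Omega(t_i)$, so $\omega(h_i)\to0$ on compact sets. By Lemma \ref{compact}, $\phi(h_i)(z_i')-\phi(h_i)(z_i)\to0$ along a subsequence, contrary to the normalization. \textbf{q.e.d.}\medskip

\noindent\textbf{Proof of the Main Theorem}. Let $r_0'$ be the constant which Lemma \ref{low} assigns to $r_0$, and put
\[
E(\tau)=\sup\{|h|(x,t):t\leq\tau,\ R(x,t)\leq r_0'\}.
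\]
We first bound $h$ at high curvature in terms of $E$, and then bound $E$.

At points of $\Omega(\tau)$ where $R\leq r_0$, Lemma \ref{low} gives
\[
|\phi|+W\leq C(|h|+|\nabla h|)\leq CE(\tau).
\]
By Lemma \ref{high}(a), if $w(\tau)>0$ then it is attained at such a point. Thus $w(\tau)\leq CE(\tau)$.

Given $z\in\Omega(\tau)$, repeated use of Lemma \ref{high}(b) produces points $z=z_0,\dots,z_l$ of $\Omega(\tau)$, with $l\geq0$ and $R(z_l)<r_0$, such that for $j<l$
\[
R(z_{j+1})\leq\tfrac12R(z_j),\qquad|\phi(z_j)-\phi(z_{j+1})|\leq AR(z_j)^{-\delta}w(\tau).
\]
Since $R(z_j)\geq2^{l-j}$, the sum of the $R(z_j)^{-\delta}$ is at most $(1-2^{-\delta})^{-1}$. We conclude that
\begin{equation}
|\phi|+W\leq CE(\tau)\quad\text{on }\Omega(\tau).\label{byE}
\end{equation}
By (A) we have $|Rc|\leq CR$ where $R\geq1$. Since $|h|\leq|\phi||Rc|+R^{1-\delta}W$, it follows that
\begin{equation}
|h|\leq C_1E(\tau)R\quad\text{on }\Omega(\tau).\label{hbyE}
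\end{equation}

To bound $E$, consider
\[
q=e^{-Lt}\,\frac{|h|}{\sigma^2},
\]
where $L>0$ is to be chosen. Fix $\tau<T$ and let $q$ attain its maximum $q_*$ over $M\times[0,\tau]$ at $z=(x,t)$. We may assume $q_*>0$. By the definition of $E$,
\[
E(t)\leq e^{Lt}(r_0'+\rho)^2q_*.
\]
If $R(z)\geq r_0$, then $z\in\Omega(t)$, and (\ref{hbyE}) gives $q_*\leq C_1(r_0'+\rho)^2q_*/R(z)$. So in all cases
\[
R(z)\leq r_1\doteqdot\max\{r_0,\,C_1(r_0'+\rho)^2\}.
\]
Note that $r_1$ does not depend on $L$.

Suppose $t>0$. Near $z$ the function $|h|$ is positive, and $\square|h|\leq c_n|Rm||h|$ by (\ref{basic}) and Kato's inequality. Therefore
\[
\square\log|h|\leq c_n|Rm|+|\nabla\log|h||^2,\qquad\square\log\sigma\geq|\nabla\log\sigma|^2.
\]
At $z$ we have $\nabla\log|h|=2\nabla\log\sigma$, and hence, by Lemma \ref{low},
\[
0\leq\square\log q\leq c_n|Rm|+2\frac{|\nabla R|^2}{\sigma^2}-L\leq c_nC(r_1)+2\frac{C(r_1)^2}{\sigma_0^2}-L.
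\]
Fix $L$ so large that the right side is negative. Then $t=0$, and so $q_*\leq\sigma_0^{-2}$. As $\tau$ was arbitrary,
\begin{equation}
|h|\leq e^{LT}\sigma_0^{-2}\sigma^2\quad\text{on }M\times[0,T).\label{quadratic}
\end{equation}

In particular $E(\tau)\leq C$ for all $\tau<T$. Now (\ref{byE}) gives $W\leq C$ on $\Omega\doteqdot\bigcup_\tau\Omega(\tau)$, which is (\ref{main2}). Likewise (\ref{hbyE}) gives (\ref{main1}) on $\Omega$. Outside $\Omega$ the function $\sigma$ is bounded, and (\ref{main1}) follows from (\ref{quadratic}). \textbf{q.e.d.}\medskip

\noindent\textbf{Proof of Corollary \ref{corblow}}. By (B) and (\ref{main1}), we may assume that the blow-up limit is a $\kappa$-solution and that $\phi(x_i,t_i)$ converges to a number $c$. By (\ref{main2}), $\omega\to0$ on compact subsets of the limit. Now apply Lemma \ref{compact}. \textbf{q.e.d.}

\section{Rigidity of $\kappa$-solutions}\label{ancient}

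On the Bryant soliton we shall need (\ref{bochner}). It is contained in \cite{AC} for $n=3$ and in \cite{WC} for $n\geq4$. The case we need has a short proof, which we include.

\begin{lemma}\label{rotational}
On a rotationally symmetric Ricci flow with positive sectional curvature, every solution of (\ref{L}) satisfies (\ref{bochner}).
\end{lemma}

\noindent\textbf{Proof}. For $u=|h|^2/R^2$, equation (\ref{basic}) gives, as in \cite[\S3]{AC},
\[
\square u=\frac2R\nabla R\cdot\nabla u-2\Big|\nabla\frac hR\Big|^2+\frac4{R^2}\big(Rm(h,h)-\lambda|h|^2\big),\qquad\lambda\doteqdot\frac{|Rc|^2}{R}.
\]
So it suffices to show that $Rm(h,h)\leq\lambda|h|^2$.

Let $\nu$ be the radial unit vector, and let $a$ and $b$ be the sectional curvatures of planes containing $\nu$ and orthogonal to $\nu$, respectively. At a center of symmetry $a=b$ and any unit vector will do. Put $m=n-1$ and $\beta=(m-1)b$. Let $h^\perp$ be the restriction of $h$ to $\nu^\perp$, and set $x=h(\nu,\nu)$ and $y=m^{-1/2}\operatorname{tr}h^\perp$. Then $y^2\leq|h^\perp|^2$ and $x^2+y^2\leq|h|^2$, and
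\begin{align*}
Rm(h,h)&=2a\big(x\operatorname{tr}h^\perp-|h(\nu,\cdot)|_{\nu^\perp}^2\big)+b\big((\operatorname{tr}h^\perp)^2-|h^\perp|^2\big)\\
&\leq2\sqrt m\,axy+\beta y^2.
\end{align*}
From $R=m(2a+\beta)$ and $|Rc|^2=m^2a^2+m(a+\beta)^2$ we find $\lambda-\beta=nma^2/R$. Since $\lambda\geq R/n$, this gives $\lambda(\lambda-\beta)\geq ma^2$. Hence the quadratic form $\lambda x^2-2\sqrt m\,axy+(\lambda-\beta)y^2$ is nonnegative, and $Rm(h,h)\leq\lambda(x^2+y^2)\leq\lambda|h|^2$. \textbf{q.e.d.}\medskip

\noindent\textbf{Proof of Proposition \ref{rigid}}. We may assume that the $\kappa$-solution is simply connected. By (K1), it falls under one of the three cases below. In each case let $h$ be a solution with $\sup W<\infty$.\medskip

\emph{Case 1: the round sphere or the cylinder.} Here $R=R(t)$ tends to $0$ as $t\to-\infty$, and
\begin{equation}
|k|\leq CR^{1-\delta},\qquad|\nabla\phi|\leq CR^{\frac12-\delta}.\label{decay}
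\end{equation}
Write $h=\psi Rc+h'$ with $\langle h',Rc\rangle=0$. The last condition says that the restriction $h'_S$ of $h'$ to the spherical factor is trace-free. The line bundle spanned by $Rc$ and its orthogonal complement are parallel, independent of $t$, and preserved by the curvature terms in $\Delta_L$. Hence $h'$ solves (\ref{L}).

If $b>0$ is the curvature of the spherical factor, then $Rm(h',h')=-b|h'_S|^2$, so $\square|h'|^2\leq0$ by (\ref{basic}). Since $h'$ is also the component of $k$ orthogonal to $Rc$, we have $|h'|\leq|k|$. The maximum principle for bounded subsolutions and (\ref{decay}) give $|h'|\leq CR(t_0)^{1-\delta}$ for all $t\geq t_0$. Letting $t_0\to-\infty$ shows that $h'=0$. Taking traces gives $\psi=\phi$, so $k=0$.

Equation (\ref{phi}) now reads $\square\phi=0$, and therefore $\square|\nabla\phi|^2=-2|\nabla^2\phi|^2\leq0$. In the same way, $|\nabla\phi|\leq CR(t_0)^{\frac12-\delta}$ for all $t\geq t_0$. Since $\delta<\frac12$, we get $\nabla\phi=0$. Thus $\omega\equiv0$.\medskip

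\emph{Case 2: the Bryant soliton.} We have $g(t)=\Phi_t^*g(0)$, where $\Phi_t$ is a one-parameter group of diffeomorphisms fixing the tip $o$. Normalize so that $\max R=R(o)=1$, and let $s=d_{g(t)}(o,\cdot)$. We use the following standard facts (see \cite[Chapter 1]{C} and \cite{B1,B2}). The metric is rotationally symmetric with positive sectional curvature, it satisfies
\[
C^{-1}(1+s)^{-1}\leq R\leq C(1+s)^{-1},
\]
and the blow-up limit of any sequence with $R(z_i)\to0$ is the cylinder.

We first show that $W$ decays rapidly at spatial infinity, uniformly in time. For $r>0$ let $F(r)$ be the supremum of $W$ over all space-time points with $R\leq r$. We claim that
\begin{equation}
F(r)\leq\tfrac18F(2r)\quad\text{for all sufficiently small }r.\label{iterate}
\end{equation}
If not, there are numbers $r_i\to0$ and points $z_i$ with $R(z_i)\leq r_i$ and $W(z_i)>\frac18F(2r_i)$. The blow-up limit of $z_i$ is the cylinder, whose scalar curvature is at most $1$ for $t\leq0$. So on each compact subset of the limit we have, for large $i$, that $R\leq2R(z_i)\leq2r_i$, and hence $W\leq F(2r_i)<8W(z_i)$. This contradicts Lemma \ref{semilocal} and Case 1, and proves (\ref{iterate}).

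Since $F$ is bounded and nondecreasing, iteration of (\ref{iterate}) gives $F(r)\leq Cr^3$. Thus $W\leq CR^3$, and as $R\leq1$ and $\delta<\frac12$,
\begin{equation}
\omega\leq CR^{5/2},\qquad|k|\leq CR^{7/2},\qquad|\nabla\phi|\leq CR^3\leq C(1+s)^{-3}.\label{fast}
\end{equation}

Next we find the multiple of $Rc$ to subtract. By (\ref{fast}), $\phi(\cdot,t)$ has a limit along each ray from $o$. The geodesic sphere of radius $s$ about $o$ has intrinsic diameter at most $\pi s$, so the oscillation of $\phi$ over it is at most $C(1+s)^{-2}$. Hence the limit $c(t)$ is the same for all rays, and
\begin{equation}
|\phi-c(t)|\leq C(1+s)^{-2}\leq CR^2,\label{c}
\end{equation}
with $C$ independent of $t$.

To see that $c(t)$ is constant, fix $t'<t''\leq0$ and let $x_i\to\infty$. The blow-up limit of $(x_i,t'')$ is the cylinder, and $\omega\to0$ on its compact subsets by (\ref{fast}). The points $(x_i,t')$ converge to the base point $(x_\infty,0)$, because $R(x_i,t'')(t'-t'')\to0$. By Lemma \ref{compact}, $\phi(x_i,t')-\phi(x_i,t'')\to0$ along a subsequence. So $c(t')=c(t'')$ by (\ref{c}).

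Replace $h$ by $h-c\,Rc$. Then (\ref{fast}) and (\ref{c}) give $|h|\leq CR^3$, that is,
\begin{equation}
u\doteqdot\frac{|h|^2}{R^2}\leq CR^4.\label{u}
\end{equation}
We are now in the situation of the vanishing theorem of \cite{BK1,Ha}, and we finish as they do. Suppose $u_*=\sup u>0$, and choose $(x_i,t_i)$ with $u(x_i,t_i)\to u_*$. By (\ref{u}), $R(x_i,t_i)$ is bounded away from zero, so the points $\Phi_{t_i}(x_i)$ subconverge to a point $y$. The tensors $(\Phi_{-t_i})^*h(t_i+t)$, $t\leq0$, solve (\ref{L}) for $g(t)$, and they satisfy (\ref{u}) and $u\leq u_*$. By interior estimates a subsequence converges to a solution with the same bounds and with $u(y,0)=u_*$. Lemma \ref{rotational} and the strong maximum principle give $u\equiv u_*$ for this solution, which contradicts (\ref{u}). Hence $u_*=0$, as required.\medskip

\emph{Case 3: a compact solution which is not round.} Let $G(\tau)$ be the supremum of $W$ over all points with $t\leq\tau$. Suppose that $G(-i)>0$ for every positive integer $i$. Choose $z_i=(x_i,t_i)$ with $t_i\leq-i$ and $W(z_i)>\frac12G(-i)$. Then $W\leq2W(z_i)$ at all times up to $t_i$. By (K2), a subsequence of $z_i$ has the cylinder or the Bryant soliton as its blow-up limit. Both are rigid by Cases 1 and 2, and this contradicts Lemma \ref{semilocal}.

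So $G(-i)=0$ for some $i$, and $h=c\,Rc$ for $t\leq-i$ with $c$ constant. By uniqueness for (\ref{L}) on a closed manifold, $h=c\,Rc$ for all $t\leq0$. \textbf{q.e.d.}\medskip

\noindent\textbf{Proof of Theorem \ref{liouville}}. Since $R$ is bounded, we may assume $\frac12<\gamma<1$. Take $\delta=1-\gamma$. On a $\kappa$-solution, $|Rm|\leq CR$ and the estimates (\ref{grad}) hold everywhere; see \cite[\S11]{P}, \cite[\S3]{CZ} and \cite[\S6]{B3}. So there is $\theta>0$ such that, for every point $z$, we have $R\leq4R(z)$ on the backward parabolic ball of radius $\theta R(z)^{-1/2}$ about $z$. Rescale by $R(z)$ and apply interior estimates as in Lemma \ref{low}. This gives $|\nabla h|\leq CR^{\gamma+\frac12}$. Together with (\ref{grad}) it implies $\omega\leq CR^{\gamma-1}$, so $W$ is bounded and Proposition \ref{rigid} applies. \textbf{q.e.d.}

\end{document}
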